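\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\fail}{fail}
\DeclareMathOperator{\ml}{m}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\unc}{unc}
\DeclareMathOperator{\sel}{sel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

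\title{Measurable Rounding and Robust Satisfiability of Promise CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust algorithm for a promise constraint satisfaction problem (PCSP) satisfies almost all the weak constraints of any instance in which almost all the strong constraints can be satisfied. Brakensiek, Guruswami and Sandeep asked which PCSPs have one, and conjectured that these are the PCSPs decided by the basic semidefinite program (SDP).

We give a criterion that covers every finite template. Under the Unique Games Conjecture (UGC), a PCSP is robust if and only if \emph{exact} SDP solutions can be rounded \emph{measurably}: for each distribution over exactly satisfied constraints, some Borel function of the marginals and Gaussian projections of a variable fails with arbitrarily small probability. In particular, the conjecture holds whenever exact solutions can be rounded by a Borel rule, however discontinuous. We do not settle the conjecture in full. The criterion shows that measurability is the only possible obstruction to it.

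We also prove three results about polymorphisms on arbitrary finite domains. Polymorphisms with sharp thresholds give robust algorithms, with no symmetry or noise stability required. The conjecture holds for all linearly ordered templates, with loss $O(1/\log(1/\eps))$, which is optimal for this class. Finally, the standard hardness condition based on the Rich 2-to-1 Conjecture rules out robust algorithms under the UGC alone.
\end{abstract}

\section{Introduction}

A satisfiable 2-SAT formula can be solved by following implications, but a few corrupted clauses are enough to derail this method. Zwick~\cite{Zwick} showed that convex relaxations tolerate such corruption. For 2-SAT and Horn-SAT he gave \emph{robust} algorithms: if a $1-\eps$ fraction of the constraints can be satisfied, they satisfy a $1-f(\eps)$ fraction, where the \emph{loss} $f(\eps)$ tends to $0$ with $\eps$. Linear equations have no robust algorithm unless $\mathrm P=\mathrm{NP}$~\cite{Hastad}. Barto and Kozik~\cite{BK} proved that this is the only obstruction among constraint satisfaction problems (CSPs), so that the robust CSPs are those of bounded width.

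In a \emph{promise} CSP each constraint comes in a strong and a weak version. The promise concerns the strong versions, while the output is judged on the weak ones. Brakensiek, Guruswami and Sandeep~\cite{BGS} began the study of robust algorithms in this setting with the following question.

\begin{question}\label{q:main}
For which templates $\Gamma$ does $\PCSP(\Gamma)$ have a robust algorithm?
\end{question}

They found robust algorithms for Boolean templates with majority or alternating threshold polymorphisms. They also proved hardness for the remaining templates that consist of one symmetric Boolean pair, with negations and constants allowed. This led them to a general conjecture.

\begin{conjecture}[\cite{BGS}]\label{conj}
$\PCSP(\Gamma)$ has a robust algorithm if the basic SDP decides it, and has none otherwise unless $\mathrm P=\mathrm{NP}$.
\end{conjecture}

Under the UGC~\cite{Khot}, a proof of which was recently announced~\cite{UGT}, the negative half follows from Raghavendra's theorem~\cite{Rag}. Later work has treated further families. Brakensiek, Ciardo, Guruswami, Potechin and \v Zivn\'y~\cite{BCGPZ} found the optimal loss for majority, gave algorithms for plurality and other ``separable'' templates, and showed under the UGC that equality constraints preserve robustness. Guruswami and Li~\cite{GL} proved hardness for more Boolean predicates.

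The known algorithms share a pattern. A simple rule rounds SDP solutions of error zero, but the rule is discontinuous and breaks down when the error is positive. It is then softened by a construction tailored to the rule. We show that this second step is always possible.

\subsection{Our results: A characterization of robust PCSPs}

An SDP solution gives each constraint a \emph{local distribution} over assignments to its variables. We call this distribution \emph{exact} if it is supported on the strong predicate. The solution also gives each variable a \emph{sketch}, which consists of its marginal distribution and a sequence of Gaussian projections of its vectors. A \emph{rounding rule} is any Borel function from sketches to labels. The probability that a rule violates a constraint depends only on the predicate and the local distribution.

A \emph{prior} is a probability measure on exact local distributions. We define the \emph{measurable loss} of $\Gamma$ as
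\[
\ml(\Gamma):=\sup_{\text{priors }\Lambda}\ \inf_{\text{rules }\Phi}\ \Pr[\Phi\text{ violates a constraint drawn from }\Lambda].
\]
Formal definitions are in Section~\ref{sec:prelim}. The definition does not mention corrupted constraints, it asks for no continuity, and it lets the rule depend on the prior. Nevertheless, it determines what can be achieved on nearly satisfiable instances.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any finite promise template.
\begin{enumerate}
\item There is a randomized polynomial time algorithm with the following guarantee. Given $\eps>0$ and an instance in which a $1-\eps$ fraction of the constraints can be strongly satisfied, it weakly satisfies a $1-\ml(\Gamma)-o(1)$ fraction in expectation, where $o(1)\to0$ as $\eps\to0$.
\item Assume the UGC. For all $\eps>0$ and $0<\delta<\ml(\Gamma)$, it is NP-hard to distinguish such instances from those in which at most a $1-\ml(\Gamma)+\delta$ fraction can be weakly satisfied.
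\end{enumerate}
Hence, assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, $\PCSP(\Gamma)$ has a robust algorithm if and only if $\ml(\Gamma)=0$.
\end{theorem}

The first part is unconditional. It proves Conjecture~\ref{conj} for every template whose exact SDP solutions can be rounded by a Borel rule.

\begin{corollary}\label{cor:borel}
Suppose that some Borel rule, possibly using a shared random seed, weakly satisfies with probability $1$ every constraint whose local distribution is exact. Then $\PCSP(\Gamma)$ has a robust algorithm.
\end{corollary}

This falls short of the full conjecture. When the basic SDP decides $\PCSP(\Gamma)$, compactness yields a valid coloring of all configurations of SDP vectors, which is the minion homomorphism of~\cite{BGS}. That coloring is produced by the axiom of choice, and we have no general way to extract a measurable rule from it. By Theorem~\ref{thm:main}, the conjecture amounts to the assertion that $\ml(\Gamma)=0$ whenever such a coloring exists.

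\subsection{Our results: Robust algorithms and hardness}

\noindent\textbf{Robust algorithms.}
The authors of~\cite{BGS} suggest that noise stable polymorphisms may be what lies behind robust algorithms. We show that a different property is enough. Let $A$ and $B$ be the strong and weak domains, and let $f:A^{n_1}\times\dots\times A^{n_q}\to B$ be a function whose arguments are split into $q$ blocks. For distributions $p=(p^1,\dots,p^q)$ on $A$, let $X$ have independent entries, with those in block $j$ drawn from $p^j$. Put
\[
\unc_f(p):=1-\max_{b\in B}\Pr[f(X)=b].
\]
Write $\Delta(A')$ for the simplex of distributions on $A'$. A sequence $f_1,f_2,\dots$, with $q$ fixed, has \emph{sharp thresholds} if $\unc_{f_n}\to0$ in Lebesgue measure on $\Delta(A')^q$ for every nonempty $A'\subseteq A$.

We call $f$ \emph{block-symmetric} if it is invariant under permutations inside each block. Such an $f$ has \emph{alternation at most $K$} if its value changes at most $K$ times whenever we turn entries of one block from a label $a$ into a label $a'$, one entry at a time.

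\begin{theorem}\label{thm:alg}
Let $\Gamma$ be a finite promise template.
\begin{enumerate}
\item If $\Pol(\Gamma)$ contains a sequence with sharp thresholds, then $\PCSP(\Gamma)$ has a robust algorithm.
\item Suppose that for some $q$ and $K$, $\Pol(\Gamma)$ contains block-symmetric functions of alternation at most $K$ whose $q$ blocks are all arbitrarily large. Then for each fixed $\eps>0$ a polynomial time algorithm achieves loss $O_\Gamma(1/\log(1/\eps))$.
\end{enumerate}
\end{theorem}

Majority and plurality have sharp thresholds with one block, and alternating threshold has them with two. The regional polymorphisms of~\cite{BG19} have them whenever the regions cover almost every point. So do monotone Boolean functions of growing arity with a transitive symmetry group~\cite{FK}, including noise sensitive ones such as recursive majority.

\medskip\noindent\textbf{Ordered templates.}
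Call $\Gamma$ \emph{ordered} if it contains a pair $(\le_A,\le_B)$, where $\le_A$ is a linear order and $\le_B$ is a partial order. Such a pair can be added to any template with monotone polymorphisms without changing $\Pol(\Gamma)$. For Boolean ordered templates, \cite{BGS} deduce a robust dichotomy from~\cite{BGSord}, conditional on the Rich 2-to-1 Conjecture. We prove Conjecture~\ref{conj} for ordered templates on all finite domains.

\begin{theorem}\label{thm:ordered}
Let $\Gamma$ be ordered. If the basic SDP decides $\PCSP(\Gamma)$, then $\PCSP(\Gamma)$ has a robust algorithm, and for each fixed $\eps>0$ a polynomial time algorithm achieves loss $O_\Gamma(1/\log(1/\eps))$. Otherwise it has no robust algorithm, assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
\end{theorem}

The rate in Theorems~\ref{thm:alg} and~\ref{thm:ordered} cannot be improved under the UGC, since both apply to Horn-3-SAT~\cite{GZ}.

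\medskip\noindent\textbf{Hardness results.}
Theorem~\ref{thm:main} lets us assume that a coloring is measurable when we prove hardness, so Gaussian inequalities can take the place of sphere Ramsey theory. For $f$ of arity $2n$ and $\pi:[2n]\to[n]$, let $f^\pi(x):=f(x_{\pi(1)},\dots,x_{\pi(2n)})$. The \emph{random 2-to-1 condition} asks for constants $L$ and $\tau>0$, and a set $\sel(f)$ of at most $L$ coordinates for each $f\in\Pol(\Gamma)$, such that for infinitely many $n$ every $f\in\Pol(\Gamma)$ of arity $2n$ satisfies
\[
\Pr_\pi\bigl[\pi(\sel(f))\cap\sel(f^\pi)\ne\emptyset\bigr]\ge\tau .
\]
Here $\pi$ is a uniformly random 2-to-1 map. Conditions of this form are used in~\cite{BGSord,Michno,BM} to derive NP-hardness from the Rich 2-to-1 Conjecture with perfect completeness~\cite{BKM}.

\begin{theorem}\label{thm:hard}
If $\Pol(\Gamma)$ satisfies the random 2-to-1 condition, then $\ml(\Gamma)>0$. Hence $\PCSP(\Gamma)$ has no robust algorithm, assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
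\end{theorem}

\subsection{Connections to earlier work}

Raghavendra~\cite{Rag} and Raghavendra and Steurer~\cite{RS} showed that approximability is governed by the integrality gap curve of the basic SDP, up to an arbitrarily small shift in completeness. Brown-Cohen and Raghavendra~\cite{BR} gave a counterpart in terms of approximate polymorphisms. Because of the shift, these results do not say whether a rounding of exact solutions implies anything about nearly exact ones. That step is the new content of Theorem~\ref{thm:main}. Its algorithm is the variable folding algorithm of~\cite{RS}, and Section~\ref{sec:fold} adapts their lemmas to promise templates.

We borrow several other ideas. Minimax duality between rounding schemes and gap instances is standard in this area, and correlated sampling goes back to Kleinberg and Tardos~\cite{KT}. Random thresholds on a logarithmic scale appear in~\cite{Zwick,BK,BGS}. Sharp thresholds were linked to exact tractability of monotone and unate Boolean templates in~\cite{BGSord,BM}. Theorem~\ref{thm:hard} is in the spirit of the equivalence between Unique Games and rich 2-to-1 games with imperfect completeness~\cite{BKM}. The definition of $\ml(\Gamma)$ resembles the approximate measure chromatic number of Conley and Kechris~\cite{CK}.

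\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes definitions and Section~\ref{sec:overview} outlines the arguments. Section~\ref{sec:char} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:alg} and~\ref{thm:ordered} are proved in Section~\ref{sec:alg}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
For a finite set $S$, let $\Delta^\circ(S)$ be the relative interior of $\Delta(S)$ and let $H(S)$ be its affine hull. Lebesgue measure on $H(S)$ is a unit point mass when $|S|=1$. For $\mu\in\Delta(S)$ let $\Sigma_\mu:=\diag(\mu)-\mu\mu^T$. The Gaussian $\cN(0,\Sigma_\mu)$ is the law of independent variables $\cN(0,\mu(s))$ conditioned to sum to zero. It has a density on the space of sum-zero vectors supported on $\supp\mu$. We write $\pr_i$ both for the $i$th marginal of a vector in $\R^{A^k}$ and for the $i$th projection of a subset of $A^k$. Constants in $O(\cdot)$ may depend on $\Gamma$.

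\subsection{Templates, instances and polymorphisms}

A \emph{promise template} $\Gamma$ on finite domains $A,B$ is a finite list of pairs $(P,Q)$ with $\emptyset\ne P\subseteq A^k$ and $Q\subseteq B^k$, such that one map $A\to B$ sends each $P$ into its $Q$. Negations and constants can be built into the template. We usually name a pair by $P$, and $k$ denotes its arity.

An \emph{instance} $I$ is a probability distribution on finitely many constraints $C=(P;x_1,\dots,x_k)$, in which variables may repeat. An assignment into $A$ \emph{strongly} satisfies $C$ if it maps $(x_1,\dots,x_k)$ into $P$. An assignment into $B$ \emph{weakly} satisfies $C$ if it maps this tuple into $Q$. Let $\err(I)$ be the least weight of constraints that an assignment into $B$ fails to satisfy weakly.

A \emph{robust algorithm} receives $\eps>0$ and an instance in which weight $1-\eps$ can be strongly satisfied. It runs in randomized polynomial time and weakly satisfies expected weight at least $1-f(\eps)$, where $f(\eps)\to0$ as $\eps\to0$.

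A function $f:A^n\to B$ is a \emph{polymorphism} if for every pair $(P,Q)$ and every $k\times n$ matrix with columns in $P$, applying $f$ to the rows gives a tuple in $Q$. The set of polymorphisms is $\Pol(\Gamma)$. It contains $f^\pi$ whenever it contains $f$.

\subsection{The basic SDP}

A solution consists of a unit vector $v_0$, vectors $v_{x,a}$ with $\sum_{a\in A}v_{x,a}=v_0$ for each variable $x$, and a local distribution $\nu_C\in\Delta(A^k)$ for each constraint, such that
\begin{equation}\label{eq:sdp}
\langle v_{x_i,a},v_{x_j,b}\rangle=\nu_C(y_i=a,\ y_j=b)\qquad(i,j\in[k],\ a,b\in A).
\end{equation}
Its \emph{error} is $\E_C\nu_C(A^k\setminus P)$. Define
\[
\gap(\eps):=\sup\{\err(I): I\text{ has a solution of error at most }\eps\},\qquad \gap(0^+):=\lim_{\eps\downarrow0}\gap(\eps).
\]
The basic SDP \emph{decides} $\PCSP(\Gamma)$ if $\gap(0)=0$. We use Raghavendra's theorem, which applies to promise templates as noted in~\cite{BGS,BCGPZ}.

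\begin{theorem}[\cite{Rag}]\label{thm:rag}
Assume the UGC. Let $I$ have an SDP solution of error at most $\eps$, and let $\eta>0$. It is NP-hard to distinguish instances in which weight $1-\eps-\eta$ can be strongly satisfied from instances $I'$ with $\err(I')\ge\err(I)-\eta$.
\end{theorem}

\subsection{Sketches and rounding rules}

Let $\R^A_0$ be the space of sum-zero vectors in $\R^A$. The space of sketches is $\cZ:=\Delta(A)\times(\R^A_0)^{\mathbb N}$ with the product topology. Given an SDP solution, draw independent standard Gaussian vectors $G^1,G^2,\dots$. The \emph{sketch} of a variable $x$ is $z_x:=(\mu_x;g_x^1,g_x^2,\dots)$, where
\[
\mu_x(a):=\|v_{x,a}\|^2,\qquad g^j_x(a):=\langle G^j,\ v_{x,a}-\mu_x(a)v_0\rangle .
\]

For $\nu\in\Delta(A^k)$, take independent standard normal variables $\xi^j_y$ and set
\begin{equation}\label{eq:gamma}
\gamma^j(y):=\sqrt{\nu(y)}\,\xi^j_y-\nu(y)\sum_{y'\in A^k}\sqrt{\nu(y')}\,\xi^j_{y'},
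\qquad z_i:=(\pr_i\nu;\ \pr_i\gamma^1,\pr_i\gamma^2,\dots).
\end{equation}
The $\gamma^j$ are independent with law $\cN(0,\Sigma_\nu)$. We call $z_1,\dots,z_k$ the \emph{sketches of $\nu$}. For fixed $\xi$ they are continuous in $\nu$. By comparing covariances through~\eqref{eq:sdp}, we see that $(z_{x_1},\dots,z_{x_k})$ has the same law as the sketches of $\nu_C$.

\begin{definition}
Let $\cX$ be the compact space of pairs $(P,\nu)$, with $P$ from $\Gamma$ and $\nu\in\Delta(P)$. A \emph{prior} is a Borel probability measure $\Lambda$ on $\cX$. A \emph{rule} is a Borel map $\Phi:\cZ\to B$. We put
\[
\fail_\Phi(P,\nu):=\Pr\bigl[(\Phi(z_1),\dots,\Phi(z_k))\notin Q\bigr],\qquad
\ml(\Gamma):=\sup_\Lambda\inf_\Phi\ \E_\Lambda\fail_\Phi ,
\]
where $z_1,\dots,z_k$ are the sketches of $\nu$.
\end{definition}

\section{Overview of Techniques}\label{sec:overview}

\subsection{Softening an arbitrary rule}

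Exact solutions for 2-SAT are rounded by taking the sign of the bias and breaking ties with one Gaussian projection. This rule jumps at bias $0$, and a nearly exact solution can place two variables just on the wrong side of the jump. The robust algorithm of~\cite{CMM} blends the bias and the projection at scale $\sqrt\eps$. A general Borel rule has no natural scale of this kind.

We avoid choosing a scale by making the adversary move first. Once a prior is fixed, any Borel rule agrees with a continuous randomized rule outside a set of small measure. The failure probability of a continuous rule is a continuous function of $\nu$. Duality in $C(\cX)$ then gives a \emph{finite} mixture of continuous rules that works for all exact $\nu$ at once. By compactness, this mixture also works on a neighborhood of $\cX$, which is what robustness requires.

\subsection{Moving to a generic point}

For $\nu\in\Delta(P)$ and small $t$, the vector $\nu+t\gamma$ is usually again a distribution on $P$. Each variable can read its own marginal $\mu+tg$ of this distribution from its sketch. The SDP thus lets us replace a solution of the linear relaxation by one in which each marginal is a generic point of its face, so a rule only has to be correct almost everywhere. This is why sharp thresholds suffice.

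For ordered templates we show that every valid coloring is, almost everywhere, a function of the marginal alone. Moving mass $1/N$ upward lets the SDP vectors turn through an angle of order $N^{-1/2}$, so $N$ such steps can turn them through a right angle. Monotonicity then lets us compare the colors of unrelated vectors.

\subsection{Hardness}

A rule with small failure probability turns $2n$ Gaussian vectors into a polymorphism of arity $2n$. Adding the vectors in pairs gives its 2-to-1 minors. A selection of coordinates would therefore give small sets in Gaussian space that are stable under random pairings. Three random pairings form an expander, and the Brascamp--Lieb inequality then rules out such sets.

\section{The Characterization}\label{sec:char}

We derive Theorem~\ref{thm:main} from the following unconditional identity.

\begin{theorem}\label{thm:identity}
Every finite promise template satisfies $\gap(0^+)=\ml(\Gamma)$.
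\end{theorem}

\subsection{From measurable rules to nearly exact solutions}

\begin{proposition}\label{prop:upper}
$\gap(0^+)\le\ml(\Gamma)$.
\end{proposition}

\begin{proof}
Write $m=\ml(\Gamma)$ and fix $\delta>0$.

\smallskip\noindent\textbf{Continuous rules.}
Let $\omega=(\omega_b)_{b\in B}$ be independent exponential variables of mean $1$. For $p\in\Delta(B)$, let $[p]_\omega$ be the label $b$ that maximizes $p(b)/\omega_b$. This label has distribution $p$. For each fixed $p$ the maximizer is almost surely unique, and in that case it stays the same on a neighborhood of $p$.

For a continuous map $\varphi:\cZ\to\Delta(B)$ and any $\nu\in\Delta(A^k)$, exact or not, put
\[
F_\varphi(P,\nu):=\Pr_{\xi,\omega}\bigl[([\varphi(z_1)]_\omega,\dots,[\varphi(z_k)]_\omega)\notin Q\bigr].
\]
Fix $\nu_0$. For almost every $(\xi,\omega)$, the tuple in this formula is constant for $\nu$ near $\nu_0$. By dominated convergence, $F_\varphi(P,\cdot)$ is continuous on all of $\Delta(A^k)$.

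\smallskip\noindent\textbf{One prior.}
Given a prior $\Lambda$, choose a rule $\Phi$ with $\E_\Lambda\fail_\Phi\le m+\delta$. Define a finite Borel measure on the Polish space $\cZ$ by $\rho(S):=\E_\Lambda\sum_i\Pr[z_i\in S]$. By inner regularity, there are compact sets $S_b\subseteq\Phi^{-1}(b)$ with $\rho(\cZ\setminus\bigcup_bS_b)\le\delta$. These sets are disjoint, so some continuous $\varphi:\cZ\to\Delta(B)$ equals the point mass at $b$ on each $S_b$. With probability at least $1-\delta$ all $k$ sketches lie in $\bigcup_bS_b$, and then $\varphi$ and $\Phi$ give the same labels. Therefore
\begin{equation}\label{eq:oneprior}
\text{for every prior $\Lambda$ there is a continuous $\varphi$ with }\E_\Lambda F_\varphi\le m+2\delta .
\end{equation}

\smallskip\noindent\textbf{All exact distributions.}
We claim that some finite convex combination $F$ of functions $F_\varphi$ satisfies $F<m+3\delta$ everywhere on $\cX$. If not, their convex hull in $C(\cX)$ is disjoint from the open convex set $U:=\{h:\max h<m+3\delta\}$. By the Hahn--Banach theorem there is then a nonzero bounded functional $\ell$ with $\sup_U\ell\le\inf_\varphi\ell(F_\varphi)$. The set $U$ is closed under subtracting nonnegative functions, so $\ell$ is positive. By the Riesz representation theorem, after scaling, $\ell$ is integration against a prior $\Lambda$. Now $\sup_U\ell=m+3\delta$, which contradicts~\eqref{eq:oneprior}.

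\smallskip\noindent\textbf{Nearly exact distributions.}
The set of pairs $(P,\nu)$ with $\nu\in\Delta(A^k)$ and $F(P,\nu)\ge m+3\delta$ is compact and disjoint from $\cX$. So there is an $\eps_0>0$ such that $F(P,\nu)<m+3\delta$ whenever $\nu(A^k\setminus P)\le\eps_0$.

Let $I$ have a solution of error at most $\eps$. Draw $\varphi$ from the mixture defining $F$, draw $\omega$ and the sketches, and assign $[\varphi(z_x)]_\omega$ to each variable $x$. A constraint $C$ is violated with probability $F(P,\nu_C)$. By Markov's inequality, the constraints with $\nu_C(A^k\setminus P)>\eps_0$ have weight at most $\eps/\eps_0$. Hence $\gap(\eps)\le m+3\delta+\eps/\eps_0$. Let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Folding}\label{sec:fold}

The next two lemmas follow Raghavendra and Steurer~\cite{RS}. Suppose that each variable $x$ carries vectors $(u_{x,a})_{a\in A}$ summing to a common unit vector $u_0$. We call $(x_1,\dots,x_k)$ \emph{$\eta$-faithful} to $\nu\in\Delta(A^k)$ if
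\[
\bigl|\langle u_{x_i,a},u_{x_j,b}\rangle-\nu(y_i=a,\ y_j=b)\bigr|\le\eta\qquad(i,j\in[k],\ a,b\in A).
\]

\begin{lemma}\label{lem:repair}
If each constraint $C$ of an instance is $\eta$-faithful to some $\nu_C$, then the instance has an SDP solution of error at most $\E_C\nu_C(A^k\setminus P)+O(\eta)$.
\end{lemma}

\begin{proof}
We may assume that every variable occurs in a constraint. Put $\mu_x(a):=\langle u_{x,a},u_0\rangle$ and $M_{xx'}(a,b):=\langle u_{x,a},u_{x',b}\rangle$. The row and column sums of $M_{xx'}$ are $\mu_x$ and $\mu_{x'}$. The symmetric matrix $D_x:=\diag(\mu_x)-M_{xx}$ has zero row sums and entries of size $O(\eta)$.

Let $\upsilon$ be the uniform distribution on $A$, and let $\theta:=c\eta$ for a large constant $c$. We may assume $\theta\le1$. Since $\Sigma_\upsilon$ acts as $1/|A|$ on $\R^A_0$, the matrix $\theta\Sigma_\upsilon+(1-\theta)D_x$ is positive semidefinite. Choose vectors $(n_{x,a})_a$ with this Gram matrix, in orthogonal spaces for different $x$. For each $x$ they sum to zero. Set
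\[
v_0:=\sqrt{1-\theta}\,u_0\oplus\sqrt\theta\oplus0,\qquad
v_{x,a}:=\sqrt{1-\theta}\,u_{x,a}\oplus\frac{\sqrt\theta}{|A|}\oplus n_{x,a}.
\]
The Gram matrix of $x$ with itself is now $\diag((1-\theta)\mu_x+\theta\upsilon)$. That of $x$ with $x'\ne x$ is $(1-\theta)M_{xx'}+\theta\upsilon\upsilon^T$.

It remains to find local distributions. Let $S$ be the set of variables of $C$. Let $\tilde\nu\in\Delta(A^S)$ be the law under $\nu_C$ of the coordinates at which these variables first occur. Let $\alpha_x$ and $\beta_{xx'}$ be $\mu_x$ and $M_{xx'}$ minus the corresponding marginals of $\tilde\nu$; their entries have size $O(\eta)$. The signed measure
\[
\sigma:=\tilde\nu+\sum_{x\in S}\alpha_x\otimes\upsilon^{S\setminus\{x\}}
+\sum_{\{x,x'\}\subseteq S}\bigl(\beta_{xx'}-\alpha_x\otimes\upsilon-\upsilon\otimes\alpha_{x'}\bigr)\otimes\upsilon^{S\setminus\{x,x'\}}
\]
has mass $1$ and marginals $\mu_x$ and $M_{xx'}$. For large $c$, the measure $(1-\theta)\sigma+\theta\upsilon^S$ is nonnegative. The distribution it induces on $A^k$ satisfies~\eqref{eq:sdp}.

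Finally, if $x_i=x_j$ and $a\ne b$, then faithfulness for the index pairs $(i,j)$ and $(i,i)$ gives $\nu_C(y_i=a,y_j=b)\le2\eta$. So the induced distribution is within $O(\eta)$ of $\nu_C$ in total variation.
\end{proof}

\begin{lemma}\label{lem:fold}
For each $\eta\in(0,1)$ there are a set $V_\eta$ of $\exp(\mathrm{poly}(1/\eta))$ variables carrying vectors as above, and a Borel map $\kappa:\cZ\to V_\eta$ that reads only $O(\eta^{-3})$ projections, with the following property. For each arity $k$ of $\Gamma$ and each $\nu\in\Delta(A^k)$, the tuple $(\kappa(z_1),\dots,\kappa(z_k))$ is $\eta$-faithful to $\nu$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
For $z=(\mu;g^1,g^2,\dots)$ put $u_a(z):=(\mu(a),g^1(a)/\sqrt d,\dots,g^d(a)/\sqrt d)$. These vectors sum to $u_0:=(1,0,\dots,0)$. The inner product $\langle u_a(z_i),u_b(z_j)\rangle$ has mean $\nu(y_i=a,y_j=b)$ and variance $O(1/d)$. By Chebyshev's inequality, for a suitable $d=O(\eta^{-3})$, with probability at least $1-\eta$ all these inner products are within $\eta/2$ of their means. All the vectors then have norm at most $2$.

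Let $V_\eta$ be an $(\eta/10)$-net of the families $(u_a)_{a\in A}$ in $\R^{1+d}$ that sum to $u_0$ and have norms at most $2$. Let $\kappa(z)$ be the first net point nearest to $(u_a(z))_a$. Passing to the net changes each inner product by less than $\eta/2$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
By Proposition~\ref{prop:upper}, it remains to show $\ml(\Gamma)\le\gap(0^+)$. Fix a prior $\Lambda$ and $\eta\in(0,1)$. Draw $(P,\nu)$ from $\Lambda$, draw the sketches of $\nu$, and output the constraint $(P;\kappa(z_1),\dots,\kappa(z_k))$. This defines an instance on $V_\eta$.

Call one of its constraints good if it is $\eta$-faithful to some member of $\Delta(P)$. By Lemma~\ref{lem:fold}, the good constraints have weight at least $1-\eta$. By Lemma~\ref{lem:repair}, they form an instance with a solution of error $O(\eta)$. So some $h:V_\eta\to B$ violates total weight at most $\gap(O(\eta))+\eta$. This weight equals $\E_\Lambda\fail_{h\circ\kappa}$. Now let $\eta\to0$.
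\end{proof}

The proof also shows that $\ml(\Gamma)$ is unchanged if rules may read only finitely many projections.

\begin{proposition}\label{prop:algorithm}
For each $\eta\in(0,1)$ there is a randomized algorithm with the following guarantee. Given an instance $I$ in which weight $1-\eps$ can be strongly satisfied, it violates expected weight at most $\gap(2\eps+O(\eta))+O(\eta)$. It runs in time $\exp\exp(\mathrm{poly}(1/\eta))\cdot\mathrm{poly}(|I|)$.
\end{proposition}

\begin{proof}
Compute a solution of error at most $\eps+O(\eta)$; numerical inaccuracy is absorbed by Lemma~\ref{lem:repair}. Replace each variable $x$ by $\kappa(z_x)$, and solve the resulting instance on $V_\eta$ by exhaustive search.

Let $w$ be the weight of the constraints $C$ whose image is not $\eta$-faithful to $\nu_C$. Then $\E w\le\eta$, so $w>1/2$ with probability at most $2\eta$. If $w\le1/2$, then by Lemma~\ref{lem:repair} the other constraints form an instance with a solution of error at most $2\eps+O(\eta)$. In that case the search violates weight at most $\gap(2\eps+O(\eta))+w$.
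\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, apply Proposition~\ref{prop:algorithm} with $\eta=\eta(\eps)$ tending to $0$ so slowly that the first factor of the running time is $O(\log(2/\eps))$. The loss tends to $\gap(0^+)=\ml(\Gamma)$.

For the second part, we have $\gap(\eps/2)\ge\ml(\Gamma)$. So some instance $I$ has a solution of error at most $\eps/2$ and satisfies $\err(I)\ge\ml(\Gamma)-\delta/2$. Apply Theorem~\ref{thm:rag} with $\eta=\min(\eps,\delta)/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
A rule with a seed is a Borel map $[0,1]\times\cZ\to B$. For any prior, Fubini's theorem gives a value of the seed whose average failure probability is $0$. Hence $\ml(\Gamma)=0$.
\end{proof}

\section{Robust Algorithms}\label{sec:alg}

\subsection{Polymorphisms with sharp thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(1)]
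We show that $\ml(\Gamma)=0$. Fix a prior $\Lambda$ and $\delta>0$. Draw $(P,\nu)$ from $\Lambda$ and put $\nu^j:=\nu+t\gamma^j$ for $j\in[q]$. Each $\gamma^j$ sums to zero and is supported on $\supp\nu$. We can therefore fix $t>0$ so small that, with probability at least $1-\delta$, all the $\nu^j$ are distributions on $P$.

The point $p_i:=(\pr_i\nu^1,\dots,\pr_i\nu^q)$ is a function of the sketch $z_i$, namely $(\mu+tg^j)_{j\in[q]}$. Given $(P,\nu)$, it has a density on $H(A')^q$, where $A'=\supp\pr_i\nu$. So its law is a finite sum of measures, each absolutely continuous on one of the spaces $H(A')^q$. By the sharp threshold property, some $f=f_n$ has the following property with probability at least $1-2\delta$: all the $\nu^j$ lie in $\Delta(P)$, and $\unc_f(p_i)<1/k$ for every $i\in[k]$.

Let $\Phi(z)$ be the first most likely value of $f$ under $(\mu+tg^j)_{j\in[q]}$, or a fixed label if this is not a tuple of distributions. On the event above, form a matrix with independent columns, drawing those of block $j$ from $\nu^j$. By the union bound, with positive probability $f$ takes the value $\Phi(z_i)$ on row $i$ for every $i$. Since $f$ is a polymorphism, $(\Phi(z_i))_i\in Q$. Thus $\E_\Lambda\fail_\Phi\le2\delta$.
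\end{proof}

\subsection{A rate for rules with few crossings}

Theorem~\ref{thm:main} gives no rate of convergence. We obtain one for rules that seldom change value along lines.

For each nonempty $A'\subseteq A$, fix a label $a_0\in A'$. We use the numbers $p^j(a)$, for $j\in[q]$ and $a\in A'\setminus\{a_0\}$, as coordinates on $H(A')^q$. A \emph{$q$-block rule} $\psi$ consists of a Borel map $\psi_{A'}:H(A')^q\to B$ for each $A'$. It has \emph{at most $K$ crossings} if every axis-parallel line splits into at most $K+1$ intervals, on each of which $\psi_{A'}$ is constant. For $\emptyset\ne T\subseteq P$, a point $(\nu^1,\dots,\nu^q)\in\Delta^\circ(T)^q$ is \emph{bad} for $\psi$ if
\[
\bigl(\psi_{\pr_iT}(\pr_i\nu^1,\dots,\pr_i\nu^q)\bigr)_{i\in[k]}\notin Q .
\]

\begin{lemma}\label{lem:rate}
Let $K\ge1$. Suppose that there is a sequence of $q$-block rules with at most $K$ crossings, along which the Lebesgue measure of the bad points tends to $0$ for every $P$ and $T$. Then $\gap(\eps)=O(qK/\log(1/\eps))$.
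\end{lemma}

\begin{proof}
Fix an instance, a solution of error at most $\eps<1$, and a rule $\psi$ from the sequence. We round as follows.
\begin{enumerate}
\item Choose $\theta\in[\eps^{1/4},1]$ with $\ln\theta$ uniformly distributed.
\item For each variable $x$, let $A_x:=\{a:\mu_x(a)\ge\theta\}$. Let $p_x\in H(A_x)^q$ be the point with coordinates $\mu_x(a)+\sqrt\theta\,g_x^j(a)$.
\item Assign $\psi_{A_x}(p_x)$ to $x$, or any label if $A_x$ is empty.
\end{enumerate}

The constraints with $\nu_C(A^k\setminus P)>\sqrt\eps$ have weight at most $\sqrt\eps$. Fix any other constraint, write $\nu=\nu_C$, and put
\[
r:=\max_{y\in\supp\nu}\min\{\nu(y)/\theta,\ \theta/\nu(y)\}.
\]
Since $\int_0^\infty\min\{s,1/s\}\,ds/s=2$, we have $\E r=O(1/\log(1/\eps))$. It therefore suffices to show that, given $\theta$, the constraint is violated with probability at most $O(qKr)+o(1)$, where $o(1)$ tends to $0$ along the sequence of rules. We may assume $r<1/(2|A|^k)$.

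\smallskip\noindent\textbf{An exact distribution nearby.}
Let $T:=\{y:\nu(y)\ge\theta\}$. Then $T\subseteq P$, because $\theta>\sqrt\eps$. Tuples in $T$ have mass at least $\theta/r$, and all other tuples have mass at most $\theta r$. So $M:=\nu(T)$ satisfies $1-M\le|A|^k\theta r<\theta/2$. It follows that $T\neq\emptyset$ and that $A_{x_i}=\pr_iT$ for every $i$.

Let $\bar\nu$ be $\nu$ conditioned on $T$. In the notation of~\eqref{eq:gamma}, put
\[
\Xi^j:=\sum_{y\in T}\sqrt{\nu(y)}\,\xi^j_y,\qquad
\bar\gamma^j(y):=\sqrt{\nu(y)}\,\xi^j_y-\bar\nu(y)\,\Xi^j\quad(y\in T),
\]
and let $\bar\gamma^j$ vanish outside $T$. Then $\bar\gamma^j$ has law $\cN(0,M\Sigma_{\bar\nu})$ and is uncorrelated with $\Xi^j$. The difference $\gamma^j-\bar\gamma^j$ is a linear function of $\Xi^j$ and of the $\xi^j_y$ with $y\notin T$. Hence it is independent of $\bar\gamma^j$. Its entries have standard deviation $O(\sqrt{\theta r})$.

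Set $\nu^j:=\bar\nu+\sqrt\theta\,\bar\gamma^j$. For $y\in T$, Chebyshev's inequality gives $\Pr[\nu^j(y)\le0]\le\theta/\nu(y)\le r$. Also, $(\nu^1,\dots,\nu^q)$ has a density on $H(T)^q$. So the points $\bar p_i:=(\pr_i\nu^1,\dots,\pr_i\nu^q)$ satisfy
\[
\Pr\bigl[(\psi_{\pr_iT}(\bar p_i))_i\notin Q\bigr]\le O(qr)+o(1).
\]

\smallskip\noindent\textbf{Comparing the labels.}
Fix $i$ and let $D:=p_{x_i}-\bar p_i$. The vector $D$ is independent of $\bar p_i$. Each of its coordinates has expected absolute value $O(\theta r+\sqrt\theta\sqrt{\theta r})=O(\theta\sqrt r)$.

Write $\bar\mu:=\pr_i\bar\nu$. Given all the other coordinates of $\bar p_i$, the coordinate $\bar p^{\,j}_i(a)$ is Gaussian with variance
\[
\theta M\,\frac{\bar\mu(a)\bar\mu(a_0)}{\bar\mu(a)+\bar\mu(a_0)}\ \ge\ \frac{\theta^2}{2r}.
\]
Its conditional density is thus $O(\sqrt r/\theta)$.

Move from $\bar p_i$ to $p_{x_i}$ one coordinate at a time. For the step that changes coordinate $(j,a)$, condition on $D$ and on the other coordinates of $\bar p_i$. The step then takes place on a fixed axis-parallel line. The label can change only if the step starts within $|D^j(a)|$ of one of at most $K$ fixed points. This has probability $O(K|D^j(a)|\sqrt r/\theta)$, whose expectation is $O(Kr)$. Summing over the $O(q)$ coordinates and the $k$ positions completes the proof.
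\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(2)]
Let $f$ be one of the given polymorphisms, with block sizes $n_1,\dots,n_q$. We view $f$ as a function of the label counts in each block. For $p\in\Delta^\circ(A')^q$, let $N(p)$ have $\lfloor n_jp^j(a)\rfloor$ copies of each $a\in A'\setminus\{a_0\}$ in block $j$, with the remaining entries equal to $a_0$. Put $\psi_{A'}(p):=f(N(p))$, and let $\psi_{A'}$ be constant outside $\Delta^\circ(A')^q$. This rule has at most $K+2$ crossings.

Now take $(\nu^1,\dots,\nu^q)$ uniformly from $\Delta^\circ(T)^q$. Round each $n_j\nu^j$ to a nearby integer vector supported on $T$ with sum $n_j$. This describes a matrix with columns in $P$, whose $i$th row has counts within $O(1)$ of $N(p_i)$, where $p_i:=(\pr_i\nu^j)_j$. Since $f$ maps the rows into $Q$, the point can be bad only if, for some $i$, $f$ is not constant within distance $O(1)$ of $N(p_i)$.

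Let $\mathcal C$ be the set of count vectors over $\pr_iT$. Two nearby members of $\mathcal C$ are joined by $O(1)$ moves, each of which relabels one entry. For each block $j$ and each pair of labels, $\mathcal C$ splits into $O(|\mathcal C|/n_j)$ lines, and at most $K$ moves on each line change $f$. Moreover $p_i$ has bounded density, so $N(p_i)$ takes each value with probability $O(1/|\mathcal C|)$. The bad points therefore have measure $O(K/\min_jn_j)$, which tends to $0$.

Lemma~\ref{lem:rate} now bounds $\gap(\eps)$, and Proposition~\ref{prop:algorithm} with $\eta=\eps$ gives the algorithm.
\end{proof}

\subsection{Ordered templates}

Let $\Gamma$ be ordered and decided by the basic SDP. Fix a unit vector $v_0\in\ell^2$. A \emph{frame} is a family $x=(x_a)_{a\in A}$ of pairwise orthogonal vectors in $\ell^2$ that sum to $v_0$. Its \emph{marginal} is $(\|x_a\|^2)_{a\in A}$.

Regard the frames as variables, and impose $P$ on every tuple of frames that satisfies~\eqref{eq:sdp} for some $\nu\in\Delta(P)$. Any finite set of these constraints has an SDP solution of error zero, so it can be weakly satisfied. By compactness, one coloring $\chi$ of the frames by $B$ weakly satisfies all of them.

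Let $A'\subseteq A$ have at least two elements. For $p,p'\in\Delta^\circ(A')$, write $p\prec p'$ if
\[
\phi(a):=\sum_{b\le a}\bigl(p(b)-p'(b)\bigr)>0\qquad\text{for all }a\in A'\setminus\{\max A'\}.
\]
Write $p\preceq p'$ if these inequalities hold weakly.

\begin{lemma}\label{lem:turn}
If frames $x$ and $x'$ have marginals $p\prec p'$, then $\chi(x)\le_B\chi(x')$.
\end{lemma}

\begin{proof}
Let $W_x$ be the span of the vectors $x_a-p(a)v_0$, and define $W_{x'}$ in the same way. It suffices to treat the case $W_x\perp W_{x'}$. Indeed, in general we can pass through a third frame with marginal $(p+p')/2$ whose space is orthogonal to both.

Let $N$ be large, and let $p_i:=p+\frac iN(p'-p)$ for $0\le i\le N$. Write $a^+$ for the successor of $a$ in $A'$, and set $\phi(\max A'):=0$. Define
\[
\lambda_i(a,a^+):=\phi(a)/N,\qquad\lambda_i(a,a):=p_i(a)-\phi(a)/N ,
\]
with all other entries zero. This is a distribution supported on $\le_A$, with marginals $p_i$ and $p_{i+1}$.

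Put $\rho:=\cos(\pi/2N)$. We claim that under $\lambda_i$, a function of the first coordinate and a function of the second have correlation at most $\rho$. Suppose that $h$ and $h'$ have mean $0$, variance $1$ and a larger correlation. Then $\E(h(a)-h'(b))^2\le2-2\rho=O(N^{-2})$. Each of the pairs $(a,a)$ and $(a,a^+)$ has mass $\Omega(1/N)$, with constants depending on $p$ and $p'$. So all values of $h$ on $A'$ lie within $O(N^{-1/2})$ of one another. For large $N$ this contradicts the variance being $1$.

Let $C_i:=\lambda_i-p_ip_{i+1}^T$. The claim says that
\[
\begin{pmatrix}\Sigma_{p_i}&C_i/\rho\\ C_i^T/\rho&\Sigma_{p_{i+1}}\end{pmatrix}
\]
is positive semidefinite. We can therefore choose families $(w^i_a)_a$, one after another, so that $w^i$ and $w^{i+1}$ together have this Gram matrix. Each family sums to zero. Let $s_i:=(\cos\frac{\pi i}{2N},\sin\frac{\pi i}{2N})$ and define
\[
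x^i_a:=p_i(a)v_0\oplus(w^i_a\otimes s_i).
\]
Each $x^i$ is a frame with marginal $p_i$. Since $\langle s_i,s_{i+1}\rangle=\rho$, we have $\langle x^i_a,x^{i+1}_b\rangle=\lambda_i(a,b)$. Since $s_0\perp s_N$, the pair $(x^0,x^N)$ has the same Gram matrix as $(x,x')$.

So an isometry places the whole chain in $\ell^2$ with $x^0=x$ and $x^N=x'$. The order constraint then gives $\chi(x^i)\le_B\chi(x^{i+1})$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
If the SDP does not decide $\PCSP(\Gamma)$, then $\ml(\Gamma)=\gap(0^+)\ge\gap(0)>0$, and Theorem~\ref{thm:main} applies. Suppose that it does. We construct a one-block rule whose bad points form a null set.

If $|A'|=1$, there is only one frame with marginal in $\Delta(A')$, and we let $\psi_{A'}$ be its color. Now let $|A'|\ge2$. Let $d:=e_{\max A'}-e_{\min A'}$, so that $p\prec p+sd$ for $s>0$. Choose a frame $x^p$ for each marginal $p\in\Delta^\circ(A')$. By Lemma~\ref{lem:turn}, $\chi(x^{p+sd})$ is nondecreasing in $s$. As $B$ is finite, it has a constant value $\psi^+(p)$ for small $s>0$, and a constant value $\psi^-(p)$ for small $s<0$. Lemma~\ref{lem:turn} also gives the following facts.
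\begin{enumerate}
\item[(a)] Every frame $x$ with marginal $p$ satisfies $\psi^-(p)\le_B\chi(x)\le_B\psi^+(p)$.
\item[(b)] If $p\preceq p'$, then $\psi^+(p)\le_B\psi^+(p')$, because $p+sd\prec p'+2sd$.
\item[(c)] The sets $\{\psi^+\le_Bb\}$ and $\{\psi^-\ge_Bb\}$ are open, because $\prec$ is an open relation. Hence $\psi^+$ and $\psi^-$ are Borel.
\item[(d)] On each line in direction $d$, the maps $\psi^+$ and $\psi^-$ differ at fewer than $|B|$ points. By Fubini's theorem they agree almost everywhere.
\end{enumerate}

Let $\psi_{A'}:=\psi^+$ on $\Delta^\circ(A')$, and let it be constant elsewhere. Axis-parallel lines are totally ordered by $\preceq$, so by (b) there are at most $|B|+1$ crossings.

Let $\nu\in\Delta^\circ(T)$ with $T\subseteq P$. Write $v_0$ as a sum of orthogonal vectors $w_y$ with $\|w_y\|^2=\nu(y)$, and put $x^i_a:=\sum_{y:\,y_i=a}w_y$. These frames satisfy~\eqref{eq:sdp}, so $(\chi(x^i))_i\in Q$. The affine map $\pr_i:H(T)\to H(\pr_iT)$ is onto. So by (a) and (d), for almost every $\nu$ we have $\chi(x^i)=\psi_{\pr_iT}(\pr_i\nu)$ for all $i$. The bad points thus form a null set.

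Lemma~\ref{lem:rate} gives $\gap(\eps)=O(1/\log(1/\eps))$. In particular $\ml(\Gamma)=0$. The algorithms come from Theorem~\ref{thm:main} and Proposition~\ref{prop:algorithm}.
\end{proof}

\section{Unique Games based Hardness}\label{sec:hard}

We use two known results. The first is a Gaussian form of the Brascamp--Lieb inequality; see~\cite{CDP}.

\begin{theorem}\label{thm:BL}
Let $G$ be a standard Gaussian vector in a Euclidean space, let $p\ge1$, and let $\Pi_1,\dots,\Pi_t$ be orthogonal projections whose sum has operator norm at most $p$. Then all nonnegative measurable functions $h_1,\dots,h_t$ satisfy
\[
\E\prod_sh_s(\Pi_sG)\le\prod_s\bigl(\E h_s(\Pi_sG)^p\bigr)^{1/p}.
\]
\end{theorem}

\begin{theorem}[Friedman~\cite{Friedman}]\label{thm:friedman}
Let $M_1,M_2,M_3$ be the adjacency matrices of independent uniformly random perfect matchings of $[2n]$. With probability $1-o(1)$, every eigenvalue of $M_1+M_2+M_3$ on the sum-zero vectors is at most $2.9$.
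\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that $\ml(\Gamma)=0$. Take a large $n$ for which the random 2-to-1 condition holds.

\smallskip\noindent\textbf{A random polymorphism.}
An \emph{$N$-array} $G$ is a sequence of independent vectors $G^1,G^2,\dots$ with law $\cN(0,\Sigma_\upsilon)$, where $\upsilon$ is uniform on $[N]$. Up to scaling, these are standard Gaussians on the sum-zero vectors in $\R^N$. For $x\in A^N$, let $z_G(x)$ be the sketch whose marginal is the frequency vector of $x$ and whose projections are $g^j(a):=\sum_{i:\,x_i=a}G^j_i$. For a rule $\Phi$, put $f_G(x):=\Phi(z_G(x))$.

Consider a $k\times2n$ matrix with columns in $P$, and let $\nu\in\Delta(P)$ be the empirical distribution of its columns. Applying $z_G$ to the rows gives a tuple with the law of the sketches of $\nu$. There are finitely many such matrices over all $P$. Take the prior that weights them equally. Since $\ml(\Gamma)=0$, the union bound gives a rule $\Phi$ for which, for a $2n$-array $G$,
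\[
\Pr[f_G\in\Pol(\Gamma)]\ge1/2 .
\]
We may assume that $\Phi$ reads only finitely many projections.

For $\pi:[2n]\to[n]$, let $\pi G$ be obtained by summing the entries of each $G^j$ over the fibers of $\pi$. If $\pi$ is 2-to-1, then $\pi G$ is an $n$-array and $f_G^\pi=f_{\pi G}$.

Let $\alpha_i(G)$ indicate that $f_G$ is a polymorphism and $i\in\sel(f_G)$. Define $\beta_l$ in the same way for $n$-arrays. The random 2-to-1 condition gives
\begin{equation}\label{eq:agree}
\E_{G,\pi}\ \sum_{i\in[2n]}\alpha_i(G)\,\beta_{\pi(i)}(\pi G)\ge\tau/2 .
\end{equation}
Replace $\alpha_i(G)$ by the average of $\alpha_{\sigma(i)}(\sigma G)$ over all permutations $\sigma$ of $[2n]$, and symmetrize $\beta$ likewise. This leaves~\eqref{eq:agree} unchanged, because the laws of $G$ and $\pi$ are invariant under permutations. The new functions take values in $[0,1]$, and satisfy $\E\alpha_i\le L/2n$ and $\E\beta_l\le L/n$.

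\smallskip\noindent\textbf{Small sets expand.}
Let $\Psi_i(G):=\E_\pi\beta_{\pi(i)}(\pi G)$. Then
\[
\E\Psi_i^3=\E_{\pi_1,\pi_2,\pi_3}\ \E_G\ \prod_{s=1}^3\beta_{\pi_s(i)}(\pi_sG).
\]
The fibers of $\pi_s$ form a uniformly random perfect matching $M_s$. The array $\pi_sG$ is determined by applying the orthogonal projection $\Pi_s:=(\mathrm{Id}+M_s)/2$ to each $G^j$.

By Theorem~\ref{thm:friedman}, with probability $1-o(1)$ the sum $\Pi_1+\Pi_2+\Pi_3$ has norm at most $2.95$ on the sum-zero vectors. In that case Theorem~\ref{thm:BL} bounds the inner expectation by $(L/n)^{3/2.95}=o(1/n)$. In every case the inner expectation is at most $L/n$. So $\E\Psi_i^3=o(1/n)$, uniformly in $i$ and $\Phi$.

By H\"older's inequality, the left side of~\eqref{eq:agree} is at most
\[
\sum_{i\in[2n]}(\E\alpha_i)^{2/3}(\E\Psi_i^3)^{1/3}\le2n\,(L/2n)^{2/3}\,o(n^{-1/3})=o(1).
\]
For large $n$ this contradicts~\eqref{eq:agree}. Hence $\ml(\Gamma)>0$, and Theorem~\ref{thm:main} gives the hardness.
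\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} answers Question~\ref{q:main} in terms of exact SDP solutions. The answer is analytic rather than algebraic, and it leaves the following problems open.

\begin{itemize}
\item Conjecture~\ref{conj} asserts that $\gap(0)=0$ implies $\ml(\Gamma)=0$. We proved this for ordered templates. For which other classes is measurability automatic? SDP vectors can satisfy linear equations, and Cauchy's functional equation has non-measurable solutions, so some hypothesis may well be needed.
\item Does every robust template have polymorphisms with sharp thresholds? A positive answer would turn Theorem~\ref{thm:alg} into a characterization by polymorphisms.
\item If $\ml(\Gamma)=0$, can the rules be chosen to read a number of Gaussian projections that depends only on $\Gamma$? One projection suffices for ordered templates.
\item Is there a finite template that is decided by a constant level of the sum-of-squares hierarchy but not by the basic SDP?
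\end{itemize}

\end{document}
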